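\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Pv}{\mathbb P}
\newcommand{\Ev}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\CL}{\mathrm{CL}_n(\boldsymbol w)}
\newcommand{\CV}{\mathcal V}
\newcommand{\bx}{\boldsymbol x}

\begin{document}
\title{How short can distance labels be in a scale-free graph?}
\author{Claude}
\date{Autonomous unpublished manuscript}

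\begin{abstract}
A distance labeling stores a string at each vertex of a graph, so that the distance between two vertices can be computed from their two strings alone. We study such labelings on the Chung--Lu random graph with $n$ vertices and power-law exponent $\tau\in(2,3)$, where the known upper and lower bounds on the label size differ by a power of $n$.

We show that the optimal size is $n^{\rho(\tau)+o(1)}$, where
\[
\rho(\tau)=\tfrac14+\big((\tau-2)^{m}-\tfrac12\big)\big(\tfrac12-(\tau-2)^{m+1}\big),\qquad m=\lfloor \log 2/|\log(\tau-2)|\rfloor .
\]
The upper bound holds at every vertex and is attained by a landmark (2-hop) labeling. The lower bound holds for the average length of arbitrary labels. The exponent is \emph{not monotone}: it returns to its minimum $1/4$ at infinitely many values of $\tau$, which accumulate at $3$.

We also determine the optimal exponent for every fixed \emph{additive error}. Allowing two more units of error multiplies the exponent by exactly $\tau-2$.
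\end{abstract}
\maketitle

\section{Introduction and results}

Many applications need to know, repeatedly and quickly, how far apart two members of a large network are. A successful approach is to give each vertex a list of \emph{landmarks}, together with its distances to them, and to answer a query by searching the two lists for the best common landmark. Such labelings were introduced by Cohen, Halperin, Kaplan and Zwick \cite{CHKZ}. On social and web graphs with millions of vertices, a few hundred landmarks per vertex are often enough to recover all distances exactly \cite{AIY}.

Sparsity does not explain this. There are graphs of maximal degree three on which any encoding of distances needs labels of order $\sqrt n$ bits \cite{GPPR}, and others that need $n^{1-o(1)}$ landmarks per vertex \cite{KUV}. The usual explanation is that real networks are \emph{scale-free}, often with a degree exponent $\tau\in(2,3)$. Random graphs with such degrees have a small core of very high degree vertices, and most shortest paths pass through it \cite{CL,RN}. It is natural to ask how much this helps.

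Chen, Sommer, Teng and Wang \cite{CSTW} used the core to approximate distances within a factor three. Borassi, Crescenzi and Trevisan \cite{BCT} gave a sublinear bound on the average label size produced by the algorithm of \cite{AIY}. Closest to our work is that of Zhang, Yu and Goel \cite{ZYG}. For the Chung--Lu graph with $\tau>3$ they show that the optimal label size is $\sqrt n$, up to logarithmic factors. For $\tau\in(2,3)$ they prove, again up to such factors, that
\begin{equation}\label{eq:zyg}
n^{\max\{(\tau-2)/(\tau-1),\,(3-\tau)/(4-\tau)\}}\ \text{ landmarks suffice},\qquad n^{5/2-\tau}\ \text{ bits are needed}.
\end{equation}
The lower bound has content only for $\tau<5/2$, and a polynomial gap remains for every $\tau\in(2,3)$. To our knowledge this gap has not been closed since. We close it here. The following is an informal version of our main result.

\begin{theorem*}
Consider the Chung--Lu graph on $n$ vertices with exponent $\tau\in(2,3)$. Let $m_\star$ be the largest integer with $(\tau-2)^{m_\star}\ge 1/2$, and set
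\begin{equation}\label{eq:rho}
\rho(\tau)=\tfrac14+\big((\tau-2)^{m_\star}-\tfrac12\big)\big(\tfrac12-(\tau-2)^{m_\star+1}\big).
\end{equation}
Then all distances can be recovered from $n^{\rho(\tau)+o(1)}$ landmarks per vertex. No labeling of any kind achieves this with fewer than $n^{\rho(\tau)-o(1)}$ bits per vertex on average.
\end{theorem*}

Precise statements are in Theorems \ref{thm:exact} and \ref{thm:error}. Both bounds in \eqref{eq:zyg} are improved by a power of $n$ for every $\tau\in(2,3)$, as we check in Section \ref{s:compare}.

Our starting point is the description of shortest paths by van der Hofstad and Komj\'athy \cite{HK}. They show that a typical shortest path climbs from both ends towards the core, with the degree raised to the power $1/(\tau-2)$ at each step. They prove that this rate can be achieved by moving through shells of increasing degree, and that it cannot be beaten by counting paths with capped degrees. These techniques have their roots in \cite{RN} and \cite{DMM}. A labeling has to be correct for \emph{all} pairs, including the rare ones joined by a path that beats this standard route. We turn the climbing argument into a constraint on such a path: none of its vertices can have a very high degree, since the core would then be too close. The exponent \eqref{eq:rho} is the value of an optimization problem over the degree profiles that satisfy this constraint.

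\subsection{The model and the main results}
\subsubsection{Setting and assumptions}
Fix $\tau\in(2,3)$ and write
\[
a=\tau-2,\qquad \alpha=1/(\tau-1),\qquad\text{so that }\ a\alpha=1-\alpha\ \text{ and }\ \alpha>1/2 .
\]
Each vertex $v\in[n]=\{1,\dots,n\}$ has a weight $w_v$, which may depend on $n$, and $\ell_n=\sum_v w_v$. In the Chung--Lu graph $\CL$, each pair $uv$ is an edge independently with probability $\min\{1,w_uw_v/\ell_n\}$.

\begin{assumption}[Power-law weights]\label{assu}
There are constants $0<c_1\le c_2$ such that $c_1(n/v)^{\alpha}\le w_v\le c_2(n/v)^{\alpha}$ for all $n$ and all $v\in[n]$.
\end{assumption}

We write $d(s,t)$ for the graph distance, which is infinite between different components, and call a shortest path a \emph{geodesic}. An event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$.

\begin{definition}[Landmark labeling]
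A \emph{landmark labeling} is a family of sets $L(v)\subseteq[n]$ such that, whenever $d(s,t)<\infty$, the set $L(s)\cap L(t)$ contains a vertex of some geodesic from $s$ to $t$.
\end{definition}

These are also called hub labelings or 2-hop covers. They are a special case of the next notion.

\begin{definition}[Labeling with error $k$]
A \emph{decoder} is a map $f$ from pairs of finite binary strings to $[0,\infty]$. It may depend on $n$ and on the weights, but not on the edges. For an integer $k\ge0$, strings $(\lambda_v)_{v\in[n]}$ form a \emph{labeling with error $k$} for $f$ if
\[
d(s,t)\le f(\lambda_s,\lambda_t)\le d(s,t)+k\qquad\text{for all }s,t\in[n].
\]
\end{definition}

\subsubsection{Exact distances}
\begin{theorem}[Optimal exact labelings]\label{thm:exact}
Let Assumption \ref{assu} hold, let $\rho=\rho(\tau)$ be as in \eqref{eq:rho}, and let $\ve>0$.
\begin{enumerate}
\item[(a)] Whp, $\CL$ has a landmark labeling with $\max_v|L(v)|\le n^{\rho+\ve}$.
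\item[(b)] Whp, every landmark labeling of $\CL$ has $\frac1n\sum_v|L(v)|\ge n^{\rho-\ve}$. Moreover, for any sequence of decoders, whp every labeling with error $0$ has average length at least $n^{\rho-\ve}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Shape of the exponent]
For $\tau\le5/2$ we have $\rho=(3-\tau)/2$. The two factors in \eqref{eq:rho} are nonnegative, so $\rho\ge1/4$, with equality exactly at $\tau=2+2^{-1/m}$, $m=1,2,\dots$. Also $\rho\to1/4$ as $\tau\uparrow3$, whereas the exponent is $1/2$ for $\tau>3$ by \cite{ZYG}.
\end{remark}

\begin{remark}[Computing the labeling]
The greedy algorithm of \cite{CHKZ} runs in polynomial time and finds a landmark labeling whose total size is within a factor $O(\log n)$ of the optimum. By Theorem \ref{thm:exact} it whp achieves average size $n^{\rho+o(1)}$, without using the weights.
\end{remark}

\subsubsection{Distances up to an additive error}
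For integers $g$ and $k\ge0$, define
\begin{equation}\label{eq:PQ}
P_g=\frac{1}{a^{-\lfloor (g-1)/2\rfloor}+a^{-\lceil (g-1)/2\rceil}},\qquad
Q_g=1+a-a^{\lfloor (g+1)/2\rfloor}-a^{\lceil (g+1)/2\rceil},
\end{equation}
and
\begin{equation}\label{eq:rhok}
\rho_k=\max_{g\ge1}P_{g+k}\,Q_g .
\end{equation}
The maximum exists and is positive, since $P_g\to0$ and $0<Q_g<2$ for $g\ge1$. We show in Section \ref{s:exact} that $\rho_0=\rho(\tau)$.

\begin{theorem}[Optimal labelings with additive error]\label{thm:error}
Let Assumption \ref{assu} hold, and fix an integer $k\ge0$ and $\ve>0$.
\begin{enumerate}
\item[(a)] There are decoders for which whp $\CL$ has a labeling with error $k$ in which every string has length at most $n^{\rho_k+\ve}$.
\item[(b)] For any sequence of decoders, whp every labeling of $\CL$ with error $k$ has average length at least $n^{\rho_k-\ve}$.
\end{enumerate}
\end{theorem}

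Since $P_{g+2}=aP_g$, we have $\rho_{k+2}=(\tau-2)\rho_k$. Thus labels of $n^{o(1)}$ bits are impossible for any bounded additive error, and possible as soon as the error tends to infinity with $n$.

\subsection{Examples}
\begin{example}[Deterministic weights]
The standard choice $w_v=c(n/v)^{\alpha}$ satisfies Assumption \ref{assu} for every $c>0$. No lower bound on the average degree is needed.
\end{example}

\begin{example}[Independent Pareto weights]
This is the model of \cite{ZYG}. In decreasing order, the weights have the law of $c(\Gamma_{n+1}/\Gamma_v)^{\alpha}$, where $\Gamma_v$ is the sum of the first $v$ terms of a sequence of independent standard exponential variables. By the strong law of large numbers, $\Gamma_v/v$ is almost surely bounded away from $0$ and $\infty$. So Assumption \ref{assu} holds with probability as close to one as we wish, for suitable $c_1,c_2$. The exponents do not depend on these constants, and both theorems follow for this model by conditioning on the weights.
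\end{example}

\subsection{Discussion and open questions}
\subsubsection*{Heuristic explanation of the exponent}
A vertex of weight $n^{z}$ has about one neighbor of weight $n^{z/a}$. Following these edges upwards groups the light vertices into trees whose roots have weight $n^P$, for any $P$ we choose. Two roots may be joined in $g$ steps by a path that descends in one tree, crosses a single edge, and ascends in the other. A calculation shows that each root is joined in this way to about $n^{PQ_g}$ others. The standard route between two roots goes up to the core, and it takes more than $g+k$ steps when $P<P_{g+k}$. In that case the links are shortcuts that the labels have to record, which costs $n^{PQ_g}$ bits per vertex. The paths responsible have two peaks with a valley between them, and $\rho$ oscillates because $g$ must be an integer.

\subsubsection*{Open questions}
We do not treat $\tau=3$. For $k\ge1$ our labels are not pure landmark labels, and we do not know whether landmarks alone can achieve $\rho_k$. It would also be interesting to find the exponent for preferential attachment graphs, and to replace the factors $n^{o(1)}$ by powers of $\log n$.

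\subsubsection*{Notation}
Constants $c,C>0$ do not depend on $n$ and may change between lines, and $\asymp$ means equality up to such constants. Inequalities are claimed for large $n$. We write $B(s,r)$ for the ball of radius $r$ around $s$, $w(S)=\sum_{v\in S}w_v$, and $x\wedge y=\min\{x,y\}$. Assumption \ref{assu} gives $\ell_n\asymp n$ and, for $K\ge1$,
\begin{equation}\label{eq:moments}
\#\{v:w_v\ge K\}\le CnK^{-1-a},\qquad \sum_{w_v\le K}\frac{w_v^2}{\ell_n}\le CK^{1-a},\qquad \sum_{w_v>K}\frac{w_v}{\ell_n}\le CK^{-a}.
\end{equation}
It also gives
\begin{equation}\label{eq:count}
\#\{v:w_v\ge K\}\ge cnK^{-1-a}\qquad\text{for }1\le K\le c_1n^{\alpha}.
\end{equation}
We use two Chernoff bounds. If $S$ is a sum of independent variables with values in $[0,K]$, then
\begin{equation}\label{eq:chernoff}
\Pv(S\ge t)\le 2^{-t/K}\ \text{ for }t\ge6\Ev[S],\qquad \Pv(S\le\Ev[S]/2)\le\e^{-\Ev[S]/(8K)}.
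\end{equation}

\subsection{Overview of the proof}
Pairs that have a nearly shortest route through the core are easy to handle. We call the other pairs \emph{shortcuts}. In Section \ref{s:core} we show that the logarithms of the weights along any geodesic of a shortcut lie below a tent-shaped function (Proposition \ref{prop:tent}). In Section \ref{s:landmark} we show that every profile below such a tent has a position that is cheap from both sides: from either end of the path, only $n^{\rho_k+o(1)}$ vertices can occupy that position (Proposition \ref{prop:landmark}). These vertices are our landmarks. The use of heavy vertices as global landmarks, combined with small balls, follows \cite{CSTW,ZYG}. The choice of a landmark according to the whole weight profile is the new ingredient.

In Section \ref{s:main} we prove Theorem \ref{thm:error}. For the lower bound we build the trees described above, and show that short labels cannot predict which pairs of trees are linked. Counting the possible labels of a well-chosen set of vertices is an idea from \cite{GPPR}. Section \ref{s:exact} deduces Theorem \ref{thm:exact}.

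\section{Routes through the core}\label{s:core}
Two distinct vertices whose weights have product at least $\ell_n$ are always adjacent. Hence
\[
\kappa(s,t)=\min\big\{d(s,z)+1+d(z',t):\ z,z'\in[n],\ w_zw_{z'}\ge4\ell_n\big\}
\]
satisfies $\kappa(s,t)\ge d(s,t)$. From now on $k\ge0$ is fixed. We call $(s,t)$ a \emph{shortcut} if $d(s,t)<\infty$ and $\kappa(s,t)>d(s,t)+k$. If $u,u'$ lie in this order on a geodesic from $s$ to $t$, then $\kappa(s,t)\le d(s,u)+\kappa(u,u')+d(u',t)$. Therefore
\begin{equation}\label{eq:hereditary}
\text{any two vertices on a geodesic of a shortcut again form a shortcut.}
\end{equation}

Let $K_0=(\log n)^{2/(1-a)}$. The \emph{height} of a vertex is
\[
x(v)=\frac{\lfloor\log(w_v/K_0)\rfloor}{\log n}\quad\text{if }w_v\ge K_0,\qquad x(v)=0\quad\text{otherwise}.
\]
Heights are multiples of $1/\log n$ in $[0,\alpha]$, so they take at most $\log n$ values. They satisfy
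\begin{equation}\label{eq:height}
cn^{x(v)}\le w_v\le\e K_0n^{x(v)},\qquad\text{and}\qquad w_v\ge K_0n^{x(v)}\ \text{ if }x(v)>0 .
\end{equation}

\begin{proposition}[Shortcuts stay below a tent]\label{prop:tent}
Whp the following holds. For every geodesic $(\pi_0,\dots,\pi_D)$ of a shortcut there are $X\in[a\alpha,\alpha]$ and $b\in\Z$ such that, for $0\le j\le D$,
\begin{equation}\label{eq:tent}
x(\pi_j)\le Xa^{b-j}\wedge(1-X)a^{j-b-1+k}.
\end{equation}
\end{proposition}

We prove this in Section \ref{s:shells}. Sections \ref{s:ends} and \ref{s:paths} contain two further distance estimates, one for each half of Theorem \ref{thm:error}.

\subsection{Climbing through shells}\label{s:shells}
The next lemma is a version of the shell argument in \cite[Section 2.2]{HK} that holds for all vertices at once.

\begin{lemma}[Climbing]\label{lem:climb}
Whp, for all vertices $u,u'$ and all integers $m,m'\ge0$,
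\[
\big(\alpha\wedge x(u)a^{-m}\big)+\big(\alpha\wedge x(u')a^{-m'}\big)\ge1\quad\text{implies}\quad\kappa(u,u')\le m+m'+1 .
\]
\end{lemma}

\begin{proof}
Let $w_v\ge K_0$ and put $K=K_0(w_v/K_0)^{1/a}\wedge c_1n^{\alpha}$. We claim that $B(v,1)$ contains a vertex of weight at least $K$, except with probability $\e^{-c(\log n)^2}$. This is certain if $w_v\ge K$, and by \eqref{eq:count} also if $w_vK\ge\ell_n$. Otherwise \eqref{eq:count} bounds the failure probability by $\exp(-cw_vK^{-a})$, and $w_vK^{-a}\ge K_0^{1-a}=(\log n)^2$. So whp the claim holds for all such $v$.

On this event, put $T(x)=K_0n^x\wedge c_1n^\alpha$ for $x>0$. Every vertex of weight at least $T(x)$ is within distance one of a vertex of weight at least $T(x/a)$. Suppose that the hypothesis of the lemma holds, and write $Y=x(u)a^{-m}$ and $Y'=x(u')a^{-m'}$. Then $Y+Y'\ge1$ and $Y,Y'\ge1-\alpha>0$. By \eqref{eq:height} and iteration, $B(u,m)$ and $B(u',m')$ contain vertices of weight at least $T(Y)$ and $T(Y')$. Finally,
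\[
T(Y)T(Y')\ge\min\{K_0^2n,\ c_1K_0n,\ c_1^2n^{2\alpha}\}\ge4\ell_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tent}]
We work on the event of Lemma \ref{lem:climb}. Write $x_j=x(\pi_j)$, and assume that these are not all zero, as otherwise there is nothing to prove. Let $i$ maximize $x_ja^{j}$ and let $i'$ maximize $x_ja^{-j}$. Multiplying $x_ia^i\ge x_{i'}a^{i'}$ by $x_{i'}a^{-i'}\ge x_ia^{-i}$ shows that $g:=i'-i\ge0$. By \eqref{eq:hereditary}, $\kappa(\pi_i,\pi_{i'})>g+k$.

Let $m$ and $\widetilde m$ be the largest integers with $x_ia^{-m}\le\alpha$ and $x_{i'}a^{-\widetilde m}\le\alpha$. Both integers are nonnegative, and both left-hand sides exceed $a\alpha=1-\alpha$. Lemma \ref{lem:climb}, applied with $m+1$ and $\widetilde m$, gives $m+\widetilde m+2>g+k$. Thus $m':=g+k-1-m$ satisfies $m'\le\widetilde m$.

Set $X=x_ia^{-m}\in[a\alpha,\alpha]$. We claim that $x_{i'}a^{-m'}\le1-X$. If $m'<\widetilde m$, this holds because $x_{i'}a^{-m'}\le a\alpha\le1-X$. If $m'=\widetilde m$, it follows from Lemma \ref{lem:climb}, because $\kappa(\pi_i,\pi_{i'})>m+m'+1$. With $b=i+m$, the choice of $i$ and $i'$ now gives
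\[
x_j\le x_ia^{i-j}=Xa^{b-j},\qquad x_j\le x_{i'}a^{j-i'}\le(1-X)a^{m'+j-i'}=(1-X)a^{j-b-1+k}.\qedhere
\]
\end{proof}

\subsection{The ends of a geodesic}\label{s:ends}
Some geodesics are long because they start in a thin part of the graph. We show that they are short once a small ball is removed at each end. Put
\[
K_1=\lceil K_0(\log n)^2\rceil,\qquad r(s)=\sup\{r\ge0:|B(s,r)|\le K_1\},\qquad D_n=2\Big\lceil\frac{\log\log n}{|\log a|}\Big\rceil+5,
\]
where $r$ ranges over the integers and $r(s)=\infty$ is allowed.

\begin{lemma}\label{lem:ends}
Whp, $d(s,t)\le r(s)+r(t)+D_n$ for all $s,t$ with $d(s,t)<\infty$.
\end{lemma}

\begin{proof}
Explore the component of $s$ in breadth-first order, revealing the edges of one vertex at a time, and stop when a vertex of positive height is found. By \eqref{eq:count}, there are at least $cnK_0^{-1-a}$ vertices of positive height. Each step therefore stops the exploration with conditional probability at least $cK_0^{-a}$, and $K_1$ steps pass without stopping with probability at most $\e^{-c(\log n)^2}$. If $r(s)<\infty$, the first $K_1$ explored vertices lie in $B(s,r(s)+1)$. So whp, for all such $s$, the ball $B(s,r(s)+2)$ contains a vertex of positive height.

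A positive height is at least $1/\log n$. By Lemma \ref{lem:climb}, whp any two vertices of positive height are within distance $2\lceil\log\log n/|\log a|\rceil+1$. The triangle inequality completes the proof.
\end{proof}

\subsection{Climbing faster is unlikely}\label{s:paths}
The following converse to Lemma \ref{lem:climb} is proved by counting paths with capped weights, as in \cite{DMM} and \cite[Section 2.3]{HK}.

\begin{lemma}\label{lem:far}
Fix $x>0$, $C_0>0$ and integers $m,m'\ge0$ with $x(a^{-m}+a^{-m'})<1$. There is $\eta>0$ such that, for large $n$ and all distinct $s,t$ with $w_s,w_t\le C_0n^x$,
\[
\Pv\big(d(s,t)\le m+m'+1\big)\le n^{-\eta}.
\]
\end{lemma}

\begin{proof}
Choose $a_0<a$ so close to $a$ that $z_i=xa_0^{-i}$ satisfies $z_m+z_{m'}<1$. Since $z_{i-1}\le az_i$, induction gives $z_0+(1-a)(z_1+\dots+z_j)\le z_j$. Call a path $(\pi_0,\pi_1,\dots)$ \emph{capped up to step $j$} if $w_{\pi_i}\le n^{z_i}$ for $1\le i\le j$. By \eqref{eq:moments}, the expected number of paths of length $j$ from $s$ that are capped up to step $j-1$, but not up to step $j$, is at most
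\[
Cn^{z_0}\Big(\prod_{i=1}^{j-1}n^{(1-a)z_i}\Big)n^{-az_j}\le Cn^{z_{j-1}-az_j}=Cn^{-(a-a_0)z_j}.
\]
The same holds for $t$. So, except with polynomially small probability, all paths from $s$ are capped up to step $m$ and all paths from $t$ up to step $m'$.

A path from $s$ to $t$ of length at most $m+m'+1$ has length $j+j'+1$ for some $0\le j\le m$ and $0\le j'\le m'$. By \eqref{eq:moments}, the expected number of such paths that are capped up to step $j$ from $s$ and up to step $j'$ from $t$ is at most $Cn^{z_j+z_{j'}-1}$. This is also polynomially small.
\end{proof}

\section{Every shortcut has a cheap landmark}\label{s:landmark}
The goal of this section is the following result, from which both upper bounds follow.

\begin{proposition}[Landmarks for shortcuts]\label{prop:landmark}
Whp there are sets $L(v)\ni v$ with
\[
\max_v|L(v)|\le n^{\rho_k}\e^{C(\log\log n)^2}
\]
such that, for every shortcut $(s,t)$, the set $L(s)\cap L(t)$ meets a geodesic from $s$ to $t$.
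\end{proposition}

For a nonnegative summable sequence $(y_j)_{j\in\Z}$, define
\[
U_j=(1-a)\sum_{i\le j}y_i,\qquad V_j=(1-a)\sum_{i\ge j}y_i .
\]
We shall see that $U_j-y_j$ is the exponent of the number of candidates for position $j$ as seen from the start of a path with heights $y$. The same role is played by $V_j-y_j$ for its end.

\subsection{The optimization problem}
\begin{lemma}\label{lem:opt}
Let $X\in[a\alpha,\alpha]$ and $b\in\Z$, and suppose that $0\le y_j\le Xa^{b-j}\wedge(1-X)a^{j-b-1+k}$ for all $j\in\Z$. Then $\max\{U_j,V_j\}-y_j\le\rho_k$ for some $j\in\Z$.
\end{lemma}

\begin{proof}
We may assume that $y$ is not identically zero. The sum $I=U_j+V_{j+1}$ does not depend on $j$. The quantity $\max\{U_j,V_j\}-y_j$ tends to $I$ as $j\to\pm\infty$, and is less than $I$ when $y_j>0$. So it attains its minimum $r$, and $J:=I-r>0$. We may assume that $r>0$, and we show that $r\le\rho_k$.

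\smallskip
\emph{Step 1: an inequality for $r$.} Since $U_j$ increases and $V_j$ decreases, we can shift the indices (and $b$) so that $U_j\le V_j$ exactly for $j\le0$. Put $A=Xa^b$ and $A'=(1-X)a^{k-b}$. Summing the bounds on $y$ gives
\begin{equation}\label{eq:UV}
U_{-m}\le Aa^m,\qquad V_{1+m}\le A'a^m\qquad(m\in\Z).
\end{equation}
For $j\le0$ we have $r\le V_j-y_j=I-U_{j-1}-y_j$, that is, $y_j\le J-U_{j-1}$. Hence
\[
J-U_j=J-U_{j-1}-(1-a)y_j\ge a(J-U_{j-1}).
\]
In the same way, $J-V_j\ge a(J-V_{j+1})$ for $j\ge1$. Iterating and using \eqref{eq:UV}, we get
\begin{equation}\label{eq:iter}
J-U_0\ge a^m(J-Aa^m),\qquad J-V_1\ge a^m(J-A'a^m)\qquad(m\ge0).
\end{equation}
Define
\[
\psi(J,A)=\max_{m\in\Z}a^m(J-Aa^m).
\]
The term with index $m$ is at most the term with index $m+1$ if and only if $J\le(1+a)Aa^m$. By \eqref{eq:UV},
\[
J\le I\le U_0+U_1\le(1+a)A/a,\qquad J\le I\le V_0+V_1\le(1+a)A'/a .
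\]
So the maxima defining $\psi(J,A)$ and $\psi(J,A')$ are attained at nonnegative indices. Since $(J-U_0)+(J-V_1)=J-r$, adding the two inequalities in \eqref{eq:iter} yields
\[
r\le\Phi(J,X):=J-\psi\big(J,Xa^b\big)-\psi\big(J,(1-X)a^{k-b}\big).
\]

\emph{Step 2: maximizing $\Phi$.} We now treat $J>0$ and $X\in[a\alpha,\alpha]$ as free variables, with $A$ and $A'$ depending on $X$ as above. The function $\psi$ is homogeneous of degree one. It is locally linear except where $J/(1+a)\in Aa^{\Z}$, and
\begin{equation}\label{eq:kink}
\psi(J,A)=Pa^{m+1}\qquad\text{if }P:=J/(1+a)=Aa^m .
\end{equation}

For fixed $X$, the function $J\mapsto\Phi(J,X)$ is piecewise linear and takes a positive value. It tends to $0$ as $J\downarrow0$ and to $-\infty$ as $J\to\infty$. It is therefore maximal at a point where $J/(1+a)$ lies in $Aa^\Z$ or in $A'a^\Z$. The two cases are symmetric, so assume the first.

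Next vary $X$ while keeping $J/X$ fixed. Along this line $\Phi$ is piecewise linear, with breaks only where $X/(1-X)\in a^\Z$. Both endpoints $X=a\alpha$ and $X=\alpha$ also have this property. So, without decreasing $\Phi$, we reach a point where
\[
P=J/(1+a)=Aa^m=A'a^{m'}\qquad\text{for some }m,m'\in\Z .
\]
Put $g=m+m'+1$. By \eqref{eq:kink} and the convexity of $t\mapsto a^t$,
\[
r\le P\big(1+a-a^{m+1}-a^{m'+1}\big)\le PQ_g .
\]
Since $Q_g\le0$ for $g\le0$, we have $g\ge1$. By convexity again,
\[
1=X+(1-X)=P\big(a^{-(m+b)}+a^{-(m'+k-b)}\big)\ge P/P_{g+k},
\]
because $(m+b)+(m'+k-b)=g+k-1$. Hence $r\le P_{g+k}Q_g\le\rho_k$.
\end{proof}

\subsection{Explorations with capped heights}
A \emph{profile} is a sequence $\bx=(x_0,\dots,x_D)$ of possible values of the height, with $D\le D_n$. There are at most $(D_n+1)(\log n)^{D_n+1}\le\e^{C(\log\log n)^2}$ profiles. The \emph{envelope} of $\bx$ is
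\[
y_j=\max_{0\le i\le D}x_ia^{|i-j|}\qquad(j\in\Z),
\]
and $U_j,V_j$ refer to this sequence from now on. We have $y_{j\pm1}\ge ay_j$ for all $j$, and $y_j=y_0a^{|j|}$ for $j\le0$. Consequently
\begin{equation}\label{eq:envelope}
U_0=y_0,\qquad U_j=U_{j-1}+(1-a)y_j,\qquad U_j\ge y_j .
\end{equation}

For a vertex $u$ with $x(u)=x_0$, we define sets $R_j=R_j(u,\bx)$. Let $R_0=\{u\}$. For $1\le j\le D$, let $R_j$ consist of the vertices outside $R_0\cup\dots\cup R_{j-1}$ that have height at most $y_j$ and a neighbor in $R_{j-1}$.

\begin{lemma}\label{lem:explore}
Let $\Lambda=K_0(\log n)^2$. Whp, $w(R_j(u,\bx))\le\Lambda^{j+1}n^{U_j}$ for all profiles $\bx$, all $u$ with $x(u)=x_0$, and all $0\le j\le D$.
\end{lemma}

\begin{proof}
For $j=0$ the bound follows from \eqref{eq:height} and \eqref{eq:envelope}. Condition on $R_0,\dots,R_{j-1}$, and suppose that the bound holds for $j-1$. The edges between $R_{j-1}$ and the vertices outside these sets have not been examined. So $w(R_j)$ is a sum of independent variables with values in $[0,K]$, where $K=\e K_0n^{y_j}$. By \eqref{eq:moments} and \eqref{eq:envelope}, its conditional mean is at most
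\[
Cw(R_{j-1})K^{1-a}\le CK_0\Lambda^jn^{U_j}.
\]
Apply \eqref{eq:chernoff} with $t=\Lambda^{j+1}n^{U_j}$. Since $U_j\ge y_j$, we have $t/K\ge(\log n)^2/\e$, so the bound fails with conditional probability at most $\e^{-c(\log n)^2}$. A union bound over the $n^{1+o(1)}$ choices of $u$, $\bx$ and $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:landmark}]
We work on the events of Proposition \ref{prop:tent} and Lemmas \ref{lem:ends} and \ref{lem:explore}. Let $L_0(u)$ be the union of the sets
\[
\{v\in R_j(u,\bx):x(v)=y_j\}
\]
over all profiles with $x_0=x(u)$ and all $0\le j\le D$ with $U_j-y_j\le\rho_k$. By \eqref{eq:height} and Lemma \ref{lem:explore}, each of these sets has at most $C\Lambda^{D_n+1}n^{\rho_k}$ elements. Hence $|L_0(u)|\le n^{\rho_k}\e^{C(\log\log n)^2}$.

\smallskip
\emph{Shortcuts of length at most $D_n$.} Let $(\pi_0,\dots,\pi_D)$ be a geodesic of a shortcut $(u,u')$ with $D\le D_n$, and let $\bx$ be its sequence of heights. We claim that there is $i\in\{0,\dots,D\}$ with
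\begin{equation}\label{eq:contact}
x_i=y_i,\qquad U_i-y_i\le\rho_k,\qquad V_i-y_i\le\rho_k .
\end{equation}
This is trivial if all heights vanish. In general, each of the two bounds in \eqref{eq:tent} changes by a factor $a^{\pm1}$ per step, so the envelope also satisfies \eqref{eq:tent}, for all $j\in\Z$. Lemma \ref{lem:opt} gives an index $j\in\Z$ for which the two inequalities in \eqref{eq:contact} hold.

Choose $i\in\{0,\dots,D\}$ with $y_j=x_ia^{|i-j|}$, and suppose by symmetry that $i\ge j$. For $j\le h\le i$ we have $x_ia^{i-h}\le y_h\le y_ja^{j-h}=x_ia^{i-h}$. In particular $y_i=x_i$, and $y_h=ay_{h+1}$ for $j\le h<i$. For these $h$,
\[
(U_{h+1}-y_{h+1})-(U_h-y_h)=y_h-ay_{h+1}=0,\qquad (V_{h+1}-y_{h+1})-(V_h-y_h)=ay_h-y_{h+1}\le0 .
\]
So the two inequalities pass from $j$ to $i$, which proves \eqref{eq:contact}.

Since $R_h(u,\bx)\subseteq B(u,h)$ and $d(u,\pi_h)=h$, induction shows that $\pi_h\in R_h(u,\bx)$ for all $h$. Thus $\pi_i\in L_0(u)$. Reversing the path exchanges the roles of $U$ and $V$, so also $\pi_i\in L_0(u')$.

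\smallskip
\emph{General shortcuts.} Define
\[
L(s)=\bigcup_{u\in B(s,r(s))}\big(\{u\}\cup L_0(u)\big),
\]
where $B(s,\infty)$ is the component of $s$. The ball has at most $K_1$ vertices, so the size bound holds. Let $(\pi_0,\dots,\pi_D)$ be a geodesic of a shortcut $(s,t)$. If $D\le r(s)+r(t)$, one of its vertices lies in both balls, and we are done. Otherwise let $u=\pi_{r(s)}$ and $u'=\pi_{D-r(t)}$. By \eqref{eq:hereditary} and Lemma \ref{lem:ends}, $(u,u')$ is a shortcut with $d(u,u')\le D_n$. So $L_0(u)\cap L_0(u')\subseteq L(s)\cap L(t)$ contains a vertex of the geodesic.
\end{proof}

\section{Labels in the graph}\label{s:main}
\begin{proof}[Proof of Theorem \ref{thm:error}, upper bound]
Take the sets $L(v)$ from Proposition \ref{prop:landmark}. The label of $s$ lists the pairs $(v,d(s,v))$ for $v\in L(s)$. For each of the $O(\log n)$ integers $i$ with $c_1/2\le2^i\le c_2n^\alpha$, it also lists the distance $d_i(s)$ from $s$ to $\{v:w_v\ge2^i\}$. This takes $n^{\rho_k+o(1)}$ bits. The decoder returns the minimum of all the numbers
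\[
d(s,v)+d(v,t)\quad\big(v\in L(s)\cap L(t)\big),\qquad d_i(s)+1+d_{i'}(t)\quad\big(2^{i+i'}\ge\ell_n\big).
\]
Each of them is at least $d(s,t)$, so the output is correct when $d(s,t)=\infty$. For a shortcut, the first family contains $d(s,t)$. For any other connected pair, $\kappa(s,t)\le d(s,t)+k$. Rounding the weights $w_z,w_{z'}$ in the definition of $\kappa$ down to powers of two shows that the second family contains a number that is at most $\kappa(s,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}, lower bound]
Let $g\ge1$ attain the maximum in \eqref{eq:rhok}, and put $m=\lfloor(g-1)/2\rfloor$ and $m'=\lceil(g-1)/2\rceil$. Fix a small $\delta>0$ and a large integer $h>m'$. For $0\le i\le h$, set
\[
P=(1-\delta)P_{g+k},\qquad z_i=Pa^i,\qquad N_i=\lfloor n^{1-(1+a)z_i}\rfloor,
\]
and write $N=N_0$. Note that $0<z_i<1/2$. The classes
\[
\CV_i=\{N_i+1,\dots,2N_i\},\qquad\CV_i'=\{2N_i+1,\dots,3N_i\}
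\]
are disjoint subsets of $[n]$ for large $n$, and their vertices have weight $\asymp n^{z_i}$. Hence a pair of vertices from classes with indices $i$ and $j$ is an edge with probability $\asymp n^{z_i+z_j-1}$.

\smallskip
\emph{Step 1: two forests.} We construct $N$ disjoint trees of depth $h$, one rooted at each vertex of $\CV_0$. Every vertex at depth $i<h$ will have exactly $\Delta_i=\lfloor c_0N_{i+1}/N_i\rfloor$ children, all in $\CV_{i+1}$, where $c_0\in(0,1/2)$ is a small constant.

Treat the vertices at depth $i$ one at a time, and let each take $\Delta_i$ of its unused neighbors in $\CV_{i+1}$. There are at most $N_i$ vertices at depth $i$, so at least half of $\CV_{i+1}$ is always unused. The relevant edges have not been examined before, and each is present with probability $\asymp n^{(1+a)z_i-1}\asymp1/N_i$. For small $c_0$, the expected number of unused neighbors is thus at least $2\Delta_i$. Since $\Delta_i$ grows as a power of $n$, \eqref{eq:chernoff} shows that the construction succeeds whp.

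We build a second forest in the classes $\CV_i'$ in the same way. Each of the $2N$ trees has $\asymp N_i/N$ vertices at depth $i$. In particular, they all have the same number $M\asymp N_h/N$ of leaves.

\smallskip
\emph{Step 2: links.} Let $T$ be a tree of the first forest and $T'$ a tree of the second. Call the pair $(T,T')$ \emph{linked} if an edge joins depth $m$ of $T$ to depth $m'$ of $T'$. In that case
\begin{equation}\label{eq:linked}
d(s,t)\le h+m+1+m'+h=2h+g=:D\qquad\text{for all leaves }s\in T,\ t\in T'.
\end{equation}
Step 1 examined no edge between a primed and an unprimed class. Given the forests, the $N^2$ pairs are therefore linked independently. Each is unlinked with probability at most $\e^{-\mu}$, where $\mu\asymp N_mN_{m'}N^{-2}n^{z_m+z_{m'}-1}$. By \eqref{eq:PQ},
\begin{equation}\label{eq:mu}
\mu N\asymp n^{(1+a)P-az_m-az_{m'}}=n^{PQ_g}=n^{(1-\delta)\rho_k}.
\end{equation}

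\emph{Step 3: short lists cannot predict the links.} Let $f$ be the decoder. A \emph{list} assigns a binary string $\sigma_T$ to each of the $2N$ trees, where we name trees by their roots. Say that the list \emph{separates} $(T,T')$ if $f(\sigma_T,\sigma_{T'})>D+k$. Call it \emph{successful} if it separates at least $N^2/2$ pairs and none of the separated pairs is linked.

The set of separated pairs depends only on the list. Given the forests, a fixed list is thus successful with probability at most $\e^{-\mu N^2/2}$. Writing the strings in order with a separator, we see that there are at most $3^{\mu N^2/4+2N+1}$ lists of total length at most $\mu N^2/4$. Since $\log3<2$ and $\mu N\to\infty$, a union bound shows that whp
\begin{equation}\label{eq:nolist}
\text{every successful list has total length greater than }\mu N^2/4 .
\end{equation}

\emph{Step 4: a labeling gives a successful list.} Call $s\in\CV_h$ and $t\in\CV_h'$ \emph{close} if $d(s,t)\le D+k$. Put $j=\lfloor(g+k-1)/2\rfloor$ and $j'=\lceil(g+k-1)/2\rceil$. Then
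\[
D+k=(h+j)+(h+j')+1,\qquad z_h\big(a^{-h-j}+a^{-h-j'}\big)=P/P_{g+k}<1 .
\]
By Lemma \ref{lem:far} and Markov's inequality, whp the number of close pairs is at most $n^{-\eta/2}N_h^2$.

Fix a graph for which this bound and \eqref{eq:nolist} hold, and let $(\lambda_v)$ be any labeling of it with error $k$ and total length $S$. Choose one leaf from each tree, uniformly and independently. The expected number of close pairs among the chosen leaves is at most $n^{-\eta/2}N_h^2/M^2=o(N^2)$. The expected total length of their labels is at most $S/M$. By Markov's inequality, some choice has at most $N^2/2$ close pairs and total length at most $2S/M$.

The labels of these leaves form a list. As $f(\lambda_s,\lambda_t)\ge d(s,t)$, it separates at least $N^2/2$ pairs of trees. As $f(\lambda_s,\lambda_t)\le d(s,t)+k$, by \eqref{eq:linked} it separates no linked pair. So the list is successful, and \eqref{eq:nolist} and \eqref{eq:mu} give
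\[
S\ge\frac{\mu N^2M}{8}\ge c\,n^{(1-\delta)\rho_k}N_h\ge c\,n^{1+(1-\delta)\rho_k-(1+a)z_h}.
\]
For $\delta$ small and $h$ large, this is at least $n^{1+\rho_k-\ve}$.
\end{proof}

\section{Landmark labelings and the value of the exponent}\label{s:exact}
\begin{proof}[Proof of Theorem \ref{thm:exact}]
We first show that $\rho_0=\rho(\tau)$. Write $r_g=P_gQ_g$. From \eqref{eq:PQ},
\[
r_{2m}=a^m-a^{2m},\qquad r_{2m+1}=\tfrac12(a^m+a^{m+1})-a^{2m+1}.
\]
Hence, for $m\ge1$,
\[
r_{2m}-r_{2m-1}=a^{m-1}(1-a)\big(a^m-\tfrac12\big),\qquad r_{2m+1}-r_{2m}=a^m(1-a)\big(a^m-\tfrac12\big).
\]
So $r_g$ is nondecreasing up to $g=2m_\star+1$ and decreasing afterwards. Expanding \eqref{eq:rho} shows that $r_{2m_\star+1}=\rho(\tau)$.

For (a), take the sets of Proposition \ref{prop:landmark} with $k=0$, and add $H=\{v:w_v\ge\sqrt{\ell_n}\}$ to each of them. By \eqref{eq:moments}, $|H|\le Cn^{(1-a)/2}=Cn^{r_1}\le Cn^{\rho}$. Shortcuts are covered by the proposition. Any other connected pair has $\kappa(s,t)=d(s,t)$. The vertices $z,z'$ that attain $\kappa(s,t)$ are then distinct and adjacent, and they lie on a geodesic from $s$ to $t$. One of them belongs to $H$.

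The second statement of (b) is Theorem \ref{thm:error}(b) with $k=0$. For the first, store each landmark together with its distance. This turns a landmark labeling into a labeling with error $0$ and $O(|L(v)|\log n)$ bits at $v$, for a decoder that does not depend on the graph. Now apply the second statement with $\ve/2$ in place of $\ve$.
\end{proof}

\section{Comparison with earlier bounds}\label{s:compare}
In terms of $a=\tau-2$, the exponents in \eqref{eq:zyg} are $\frac12-a$ from below and $\max\{\frac a{1+a},\frac{1-a}{2-a}\}$ from above. For $a\le1/2$,
\[
\tfrac12-a<\rho=\tfrac{1-a}2<\tfrac{1-a}{2-a}.
\]
For $a>1/2$ we have $m_\star\ge1$. The two factors in \eqref{eq:rho} then add up to $a^{m_\star}(1-a)\le1/4$, so that
\[
\tfrac14\le\rho\le\tfrac14+\tfrac1{64}<\tfrac13<\tfrac a{1+a}.
\]
Thus $\rho$ lies strictly between the earlier exponents for every $\tau\in(2,3)$. Some rounded values are given below.

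\begin{center}
\begin{tabular}{c|ccccc}
$\tau$&$2.25$&$2.5$&$2.6$&$2+2^{-1/2}$&$2.9$\\ \hline
lower bound in \cite{ZYG}&$0.250$&--&--&--&--\\
$\rho(\tau)$&$0.375$&$0.250$&$0.264$&$0.250$&$0.251$\\
upper bound in \cite{ZYG}&$0.429$&$0.333$&$0.375$&$0.414$&$0.474$
\end{tabular}
\end{center}

The difference is largest as $\tau\uparrow3$, where the earlier upper exponent tends to $1/2$ and the true one to $1/4$. The scheme in \cite{ZYG} stores an entire ball around each vertex, of up to about $n^{(\tau-2)/(\tau-1)}$ vertices. Proposition \ref{prop:landmark} stores only those vertices that can occupy a cheap position on a shortcut.

\end{document}
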